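\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\mK}{\overline{K}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\spinc}{spin$^c$}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\PD}{PD}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[A short proof of the relative adjunction inequality]{A short proof of the relative adjunction inequality in indefinite four-manifolds}
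\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu, Marengon and Piccirillo bounded the genus of a surface with boundary a knot, in a punctured four-manifold with non-zero Ozsv\'ath-Szab\'o invariant, in terms of the concordance invariant $\nu^+$. We give a short proof of their inequality, by showing that a basic class that violates it produces another basic class of higher dimension. The argument uses the large surgery formula and the adjunction relation for closed surfaces. It also weakens the hypotheses: it applies to all surfaces of non-negative self-intersection, and to disks when $\nu^+$ is positive.
\end{abstract}
\maketitle

\section{Introduction}

Adjunction inequalities are a principal source of lower bounds on the genus of smooth surfaces in four-manifolds. For closed surfaces, they were established in Seiberg-Witten theory in \cite{KM, MST, OS-thom}, and in Heegaard Floer theory in \cite{OS-four, OS-symp}. When the surface has a knot as its boundary, one looks for an inequality with a correction term that depends on the knot. Ozsv\'ath and Szab\'o \cite{OS-tau} found one in negative definite manifolds, using the invariant $\tau$. Hedden and Raoux \cite{HR} extended it to cobordisms that induce a non-zero map on $\widehat{\HF}$. For bounds coming from the Bauer-Furuta invariants, see \cite{Baraglia, IKT, IMT}.

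We consider a closed four-manifold $X$ with $b_2^+(X)>1$, and write $\Xo$ for the complement of an open ball in $X$. A \spinc{} structure $\s$ on $X$ is called a \emph{basic class} if the Ozsv\'ath-Szab\'o mixed invariant $\Phi_{X,\s}$ is non-zero. Its \emph{dimension} is
\[
d(\s)=\frac{c_1(\s)^2-2\chi(X)-3\sigma(X)}{4},
\]
and $X$ has \emph{Ozsv\'ath-Szab\'o simple type} if all its basic classes have dimension zero. In this setting, Manolescu, Marengon and Piccirillo \cite[Theorem 1.1]{MMP} proved a relative adjunction inequality whose correction term is the invariant $\nu^+$ of Hom and Wu \cite{HW}. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$. Let $K\subset S^3$ be a knot with mirror $\mK$, bounding a properly embedded surface $\Sigma\subset\Xo$ such that $g(\Sigma)+\nu^+(\mK)>0$. If $[\Sigma]^2\geq 0$, or if $X$ has Ozsv\'ath-Szab\'o simple type, then every basic class $\s$ satisfies
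\begin{equation}\label{eq:main}
\scal{c_1(\s)}{[\Sigma]}+[\Sigma]^2\leq 2g(\Sigma)-2+2\nu^+(\mK).
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{MMP} requires $g(\Sigma)>0$, and has $[\Sigma]^2\geq 2\nu^+(\mK)$ in place of $[\Sigma]^2\geq 0$. Since $\nu^+\geq 0$, it is contained in Theorem~\ref{thm:main}. The other results in the introduction of \cite{MMP}, which concern H-slice knots, do not depend on this inequality and are not treated here.
\end{remark}

The proof in \cite{MMP} closes up $\Sigma$ with the core of a $2$-handle, and then applies an adjunction inequality in the enlarged manifold. That inequality, for closed surfaces in manifolds with boundary, is proved there by a separate argument under each of the two hypotheses. The hypotheses must then be carried over to the enlarged manifold. In one case this limits the framing of the handle, and in the other it calls for a relative notion of simple type. The map induced by the handle is analyzed with the Ni-Wu formula for correction terms \cite{NW}. The case $[\Sigma]^2=0$ needs a further argument, based on the Floer homology of zero-surgery \cite{Gainullin}.

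We keep the $2$-handle, but we remove it again before using either hypothesis. Its only role is to prove the following statement about $X$ itself.

\begin{proposition}\label{prop:shift}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$, and let $\Sigma\subset\Xo$ be any properly embedded surface with boundary a knot $K$. If $\s$ is a basic class for which \eqref{eq:main} fails, then $\s+\PD[\Sigma]$ is also a basic class.
\end{proposition}

Because the proposition places no condition on $[\Sigma]^2$, the framing can be taken as negative as we like. The map induced by the handle is then the very map that defines $\nu^+$, and no correction terms need to be computed. Theorem~\ref{thm:main} follows, under both hypotheses at once, by applying the proposition to a violating class of maximal dimension.

Apart from formal properties of Heegaard Floer homology, we use two results: the adjunction relation for closed surfaces, and the large surgery formula. Both also underlie the proof in \cite{MMP}, the first directly and the second through \cite{NW}.

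Several ideas in the argument come from earlier work. Capping off $\Sigma$ with a $2$-handle is taken from \cite{MMP}; handles with large framing were used in a similar way in \cite{OS-tau, Rasmussen, HR}. Playing an adjunction relation against simple type is due to Ozsv\'ath and Szab\'o \cite[Corollary 1.7]{OS-thom}, and this step also appears in \cite{MMP}. Using such relations for surfaces of non-negative square goes back to the work of Fintushel and Stern on spheres \cite{FS}. In Heegaard Floer theory, Zemke \cite{Zemke} deduced the adjunction inequality for closed surfaces of non-negative square from the adjunction relation. The new point here is Proposition~\ref{prop:shift}, together with the resulting deduction of the relative inequality.

\subsection{Conventions}
Manifolds and surfaces are smooth, compact, connected and oriented, and embeddings are smooth. We regard $[\Sigma]$ as a class in $H_2(X)\cong H_2(\Xo,\partial\Xo)$. As in \cite{MMP}, Floer homology has coefficients in $\F=\Z/2$. We identify $\HF^-(S^3)$ with $\F[U]$, and we use the same symbol for a \spinc{} structure and its restrictions.

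\subsection{Organization of the paper}
Section~\ref{sec:background} states the results that we quote. Proposition~\ref{prop:shift} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:relative}, which ends with an example and a question.

\section{Heegaard Floer background}\label{sec:background}

\subsection{The mixed invariant}
For a manifold $M$, set $\A(M)=\F[U]\otimes\Lambda^*(H_1(M;\Z)/\mathrm{Tors})$, with $U$ in degree two and $H_1$ in degree one. A \spinc{} cobordism $(W,\s)$ from $Y_0$ to $Y_1$ induces $U$-equivariant maps
\[
F^\pm_{W,\s}\colon \A(W)\otimes_{\F[U]}\HF^\pm(Y_0,\s)\to\HF^\pm(Y_1,\s).
\]
We abbreviate $F^\pm_{W,\s}(1\otimes x)$ to $F^\pm_{W,\s}(x)$. These maps are invariant under conjugation of \spinc{} structures and satisfy a composition law \cite[Section 3]{OS-four}. We only need that law for two cobordisms glued along $S^3$. In this case a pair of \spinc{} structures $\ft,\s$ on the pieces has a unique extension $\ft\#\s$, whose map is the composite of the maps for $\ft$ and $\s$.

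Now let $X$ be closed with $b_2^+(X)>1$. Removing two balls gives a cobordism $W$ from $S^3$ to $S^3$. An \emph{admissible cut} is a decomposition $W=W_1\cup_N W_2$ into cobordisms with $b_2^+(W_i)>0$, such that the Mayer-Vietoris map $H^1(N;\Z)\to H^2(W;\Z)$ is zero. For such a cut, $F^-_{W_1,\s}$ takes values in $\HF^-_{\red}(N)$, and $F^+_{W_2,\s}$ descends to $\HF^+_{\red}(N)$. The connecting homomorphism gives an isomorphism $\delta\colon\HF^+_{\red}(N)\to\HF^-_{\red}(N)$. The mixed invariant is the linear map $\Phi_{X,\s}\colon\A(X)\to\F$ determined by
\begin{equation}\label{eq:Phi}
\Phi_{X,\s}(a_1a_2)=\varepsilon\Bigl(F^+_{W_2,\s}\bigl(a_2\otimes\delta^{-1}F^-_{W_1,\s}(a_1\otimes 1)\bigr)\Bigr),\qquad a_i\in\A(W_i),
\end{equation}
where $\varepsilon$ extracts the coefficient of the lowest degree generator of $\HF^+(S^3)$. It is independent of the cut, and it vanishes on homogeneous elements of degree other than $d(\s)$; see \cite[Sections 8 and 9]{OS-four}.

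\begin{lemma}\label{lem:bounded}
The dimensions of the basic classes of $X$ are bounded above.
\end{lemma}

\begin{proof}
Fix an admissible cut. The group $\HF^-_{\red}(N)$, summed over all \spinc{} structures, is finite dimensional and $U$-torsion \cite{OS-disks}, so it is killed by some $U^m$. By \eqref{eq:Phi}, every $\Phi_{X,\s}$ vanishes on $U^m\A(X)$. This ideal contains all homogeneous elements of degree at least $2m+b_1(X)$. Hence basic classes have $d(\s)<2m+b_1(X)$.
\end{proof}

\subsection{The adjunction relation for closed surfaces}

\begin{theorem}[Ozsv\'ath-Szab\'o {\cite[Theorem 3.1]{OS-symp}}]\label{thm:relation}
Let $S$ be a closed surface of genus $g\geq0$ embedded in the interior of a cobordism $V$, with $[S]^2<0$. Let $\fu$ be a \spinc{} structure on $V$ such that
\[
\scal{c_1(\fu)}{[S]}+[S]^2=2g.
\]
Then there is an element $\xi$ in the image of $\A(S)\to\A(V)$ such that, for all $x$,
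\[
F^-_{V,\fu}(x)=F^-_{V,\fu+\PD[S]}(\xi\otimes x).
\]
\end{theorem}

To obtain this form, apply the cited theorem to $-S$; the sign $\epsilon$ appearing there is then $-1$. Another proof, over $\F$, is given in \cite[Theorem 1.5]{Zemke}.

\subsection{Large surgeries and the invariant $\nu^+$}
Let $J\subset S^3$ be a knot, and let $C=\CFK^\infty(J)$, with its two filtrations $i$ and $j$. For $k\geq 0$, the inclusion $C\{i\leq0,\ j\leq k\}\subset C\{i\leq0\}$ induces a map
\[
v_k\colon H_*\bigl(C\{i\leq0,\ j\leq k\}\bigr)\to\HF^-(S^3).
\]
As in \cite{MMP}, we define $\nu^+(J)$ to be the least $k\geq0$ for which $v_k$ is surjective. This agrees with the definition in \cite{HW} by \cite[Proposition 2.13]{OSS}. Since $v_k$ factors through $v_{k+1}$, the map $v_k$ is surjective for all $k\geq\nu^+(J)$.

For $n>0$, take the $n$-framed $2$-handle cobordism from $S^3$ to $S^3_n(J)$, reverse its orientation, and view it as a cobordism $Z_n(J)$ from $S^3_n(J)$ to $S^3$. The core of the handle is a disk bounded by $J$ in the outgoing end. Capping it with a Seifert surface gives a generator $H$ of $H_2(Z_n(J))\cong\Z$, with $H^2=-n$.

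\begin{theorem}[{\cite[Theorem 4.4]{OS-knots}, \cite[Theorem 2.3]{OS-integer}, \cite{Rasmussen}}]\label{thm:large}
Fix $k\geq0$ and let $n$ be sufficiently large. Let $\ft$ be the \spinc{} structure on $Z_n(J)$ with $\scal{c_1(\ft)}{H}=n-2k$. Then there is an isomorphism
\[
\HF^-(S^3_n(J),\ft)\cong H_*\bigl(C\{i\leq0,\ j\leq k\}\bigr)
\]
that identifies $F^-_{Z_n(J),\ft}$ with $v_k$. In particular, $F^-_{Z_n(J),\ft}$ is surjective if $k\geq\nu^+(J)$.
\end{theorem}

The statement in \cite{OS-integer} is written for the plus complexes. The isomorphism is defined on the infinity complexes, and it identifies the minus subcomplexes as well. The sign of $H$ is immaterial, because changing it replaces $\ft$ by its conjugate.

\section{Relative adjunction inequalities}\label{sec:relative}

\subsection{Producing a new basic class}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Write $g=g(\Sigma)$ and $\s'=\s+\PD[\Sigma]$. Since $c_1(\s)$ is characteristic, there is an integer $k$ with
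\begin{equation}\label{eq:k}
\scal{c_1(\s)}{[\Sigma]}+[\Sigma]^2=2g+2k.
\end{equation}
The failure of \eqref{eq:main} says exactly that $k\geq\nu^+(\mK)$.

\smallskip
\emph{Step 1: a cut that avoids $\Sigma$.} This is the standard construction from the proof of \cite[Theorem 1.5]{OS-four}. As $b_2^+(X)>1$, some class of positive square is orthogonal to $[\Sigma]$. Represent it by a closed surface $T$ in the interior of $\Xo$. Make $T$ disjoint from $\Sigma$ by tubing along arcs in $\Sigma$ that join intersection points of opposite signs. Then add further tubes, along arcs that miss $\Sigma$, until $H_1(T)\to H_1(X)$ is surjective.

Let $N$ be the boundary of a small tubular neighborhood of $T$. Let $W_2$ be this neighborhood minus a ball, and let $W_1\supset\Sigma$ be the part of $\Xo$ outside the neighborhood. We have $b_2^+(W_2)=1$ and $b_2^+(W_1)=b_2^+(X)-1$. Moreover, $H^1(W_2)\to H^1(N)$ is surjective, because $N$ is a circle bundle over $T$ with non-zero Euler number. Thus $W_1\cup_NW_2$ is an admissible cut. By construction, $\s=\s'$ on $W_2$, and the map $\A(W_2)\to\A(X)$ is surjective.

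\smallskip
\emph{Step 2: comparing $\s$ and $\s'$ on $W_1$.} The incoming end of $W_1$ is $-\partial\Xo$, and $\Sigma$ meets it in the knot $\mK$. Choose $n>[\Sigma]^2$ large enough for Theorem~\ref{thm:large}, and glue $Z=Z_n(\mK)$ to this end. The core of the handle and $\Sigma$ form a closed surface $S\subset Z\cup W_1$ of genus $g$. Its class is $H+[\Sigma]$, for the appropriate sign of $H$, so $[S]^2=[\Sigma]^2-n<0$.

Let $\ft$ be the \spinc{} structure on $Z$ with $\scal{c_1(\ft)}{H}=n-2k$. By \eqref{eq:k},
\[
\scal{c_1(\ft\#\s)}{[S]}+[S]^2=(n-2k)-n+(2g+2k)=2g.
\]
Hence Theorem~\ref{thm:relation} applies to $\ft\#\s$. We have $(\ft\#\s)+\PD[S]=\ft'\#\s'$, where $\ft'$ is a \spinc{} structure on $Z$ that agrees with $\ft$ on $S^3_n(\mK)$. Since $H_1(S)$ is carried by $\Sigma$, we may regard $\xi$ as an element of $\A(W_1)$. By the composition law, the relation reads
\[
F^-_{W_1,\s}\bigl(F^-_{Z,\ft}(x)\bigr)=F^-_{W_1,\s'}\bigl(\xi\otimes F^-_{Z,\ft'}(x)\bigr)
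\qquad\text{for all }x\in\HF^-(S^3_n(\mK),\ft).
\]
Because $k\geq\nu^+(\mK)$, Theorem~\ref{thm:large} provides an $x$ with $F^-_{Z,\ft}(x)=1$. For this $x$, the element $F^-_{Z,\ft'}(x)\in\HF^-(S^3)$ is some polynomial $p\in\F[U]$. Therefore
\begin{equation}\label{eq:W1}
F^-_{W_1,\s}(1)=F^-_{W_1,\s'}(p\,\xi\otimes1).
\end{equation}

\smallskip
\emph{Step 3: returning to $X$.} Every $a\in\A(X)$ comes from $\A(W_2)$, and $\s=\s'$ on $W_2$. So substituting \eqref{eq:W1} into \eqref{eq:Phi} gives
\[
\Phi_{X,\s}(a)=\Phi_{X,\s'}(p\,\xi\,a)\qquad\text{for all }a\in\A(X).
\]
Since $\Phi_{X,\s}\neq0$, we conclude that $\Phi_{X,\s'}\neq0$.
\end{proof}

\subsection{The genus bound}

\begin{restated}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$. Let $K\subset S^3$ be a knot with mirror $\mK$, bounding a properly embedded surface $\Sigma\subset\Xo$ such that $g(\Sigma)+\nu^+(\mK)>0$. If $[\Sigma]^2\geq 0$, or if $X$ has Ozsv\'ath-Szab\'o simple type, then every basic class $\s$ satisfies
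\[
\scal{c_1(\s)}{[\Sigma]}+[\Sigma]^2\leq 2g(\Sigma)-2+2\nu^+(\mK).
\]
\end{restated}

\begin{proof}
Suppose that some basic class violates the inequality. By Lemma~\ref{lem:bounded}, we can choose one, $\s$, whose dimension is maximal among all such classes. By Proposition~\ref{prop:shift}, the class $\s'=\s+\PD[\Sigma]$ is basic. Since $c_1(\s')=c_1(\s)+2\PD[\Sigma]$, and the left hand side of \eqref{eq:main} is even, we get
\[
d(\s')-d(\s)=\scal{c_1(\s)}{[\Sigma]}+[\Sigma]^2\geq 2g(\Sigma)+2\nu^+(\mK)>0.
\]
This is impossible if $X$ has simple type. If instead $[\Sigma]^2\geq0$, then $\scal{c_1(\s')}{[\Sigma]}\geq\scal{c_1(\s)}{[\Sigma]}$. So $\s'$ also violates the inequality, contradicting the choice of $\s$.
\end{proof}

\subsection{An example and a question}

\begin{example}
The K3 surface has simple type, and its spin structure is a basic class \cite[Section 4]{OS-symp}. By Theorem~\ref{thm:main}, if $\nu^+(\mK)>0$, then any disk $\Delta$ bounded by $K$ in the punctured K3 surface satisfies
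\[
[\Delta]^2\leq2\nu^+(\mK)-2.
\]
Equality holds for the left-handed trefoil, which has $\nu^+(\mK)=1$ and bounds a disk of square zero \cite[Example 2.5]{MMP}. On the other hand, the trivial disk bounded by the unknot shows that the hypothesis $g(\Sigma)+\nu^+(\mK)>0$ cannot be dropped.
\end{example}

The proof also shows that, if $g(\Sigma)+\nu^+(\mK)>0$, then \eqref{eq:main} holds whenever $\s$ has the largest dimension among all basic classes of $X$. This needs no assumption on $[\Sigma]^2$ or on simple type, and it suggests the following.

\begin{question}
Does Theorem~\ref{thm:main} hold for surfaces of negative square, without the simple type hypothesis?
\end{question}

\end{document}
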